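# Strong asymptotics of multiple orthogonal polynomials for Nikishin systems with complex weights on Nuttall contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact Riemann surface with $p+1$ sheets over the sphere determines, through Nuttall's partition, a system of $p$ contours in the plane. Real intervals and starlike sets are special cases. We assume that the contours are bounded and that consecutive ones meet transversally or not at all. On them we place arbitrary non-vanishing complex Hölder weights, with jumps and power singularities at finitely many points. We prove that the multiple orthogonal polynomials of the resulting Nikishin system have strong asymptotics of the form conjectured by Nuttall. No symmetry, positivity or analyticity is required. It follows that only a bounded number of zeros stay away from the first contour, and that the Hermite–Padé approximants converge in capacity. For the standard kinds of junctions the bound is the genus, and the leading term is determined by Jacobi inversion. For generic weights on two three-ray stars we obtain ratio asymptotics of period six without rotational symmetry.

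*Keywords:* Nikishin systems, Hermite–Padé approximation, Nuttall's conjecture, non-Hermitian orthogonality, strong asymptotics, spurious zeros.

## 1. Introduction and statement of main results

The point of departure of this paper is the study by López García [13] of the multiple orthogonal polynomials $Q_n$ for a Nikishin system of two measures on the stars
$$S_0=\{z: z^3\in[0,b_0]\},\qquad S_1=\{z: z^3\in[-b_2,-b_1]\},\qquad b_0>0,\quad 0<b_1<b_2. \tag{1.1}$$
Such systems arise from higher-order three-term recurrences [2]. It is proved in [13] that $Q_{n+1}/Q_n$ converges along each residue class modulo six, that the limits are described by a three-sheeted Riemann surface, and that the zeros have a limiting distribution. These results were extended to $p$ measures in [14, 15]. In all this work the measures are positive and rotationally invariant. The substitution $z\mapsto z^{p+1}$ then moves the problem to the real line, where zeros are located by counting sign changes.

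Without symmetry or positivity this method is not available. The polynomial $Q_n$ need not be unique or have degree $n$, and its zeros may leave the star. This is the usual situation in Hermite–Padé approximation. Nuttall [19] conjectured in 1984 that the asymptotics is nevertheless governed by a Riemann surface with $p+1$ sheets: the leading term should solve a scalar homogeneous boundary value problem on that surface.

For $p=1$ this has been established on arcs and on contours with simple junctions [20, 22, 7, 5, 23], and for analytic weights on a cross [8]. For $p\ge2$, strong asymptotics is known for Nikishin systems on the real line [1, 16], for functions meromorphic on the surface itself [19, 11], and for analytic weights in particular geometries [3, 4, 12]. For Nikishin pairs with a complex second contour, the zero distribution was studied in [21].

Here we prove Nuttall's formula for every $p$, every genus, junctions of any valence, and complex non-analytic weights. We first define the contours, the weights and the polynomials.

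Let $\mathcal R$ be a compact connected Riemann surface of genus $g$. Let $\pi:\mathcal R\to\overline{\mathbb C}$ be holomorphic of degree $p+1\ge2$ and unramified over $\infty$, and single out a point $\infty^{(0)}$ over $\infty$. Up to an additive constant, there is a unique harmonic function $u$ on $\mathcal R\setminus\pi^{-1}(\infty)$ with $u=p\log|\pi|+O(1)$ near $\infty^{(0)}$ and $u=-\log|\pi|+O(1)$ near the other points over $\infty$.

Let $u_0(z)\ge\dots\ge u_p(z)$ be the values of $u$ on $\pi^{-1}(z)$, counted with multiplicity. The *Nuttall contours* are
$$F_j=\{z\in\mathbb C: u_{j-1}(z)=u_j(z)\},\quad 1\le j\le p,\qquad F_0=F_{p+1}=\emptyset .$$
They are locally finite unions of analytic arcs. For $z\notin F_j\cup F_{j+1}$, let $z^{(j)}$ be the point over $z$ at which $u=u_j(z)$. These points form the $j$th sheet. We assume throughout:

**(T)** The contours are bounded. Each set $F_j\cap F_{j+1}$ is finite, and no arc of $F_j$ leaves a common point in the same direction as an arc of $F_{j+1}$.

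For $p=1$ this holds automatically. Non-consecutive contours may overlap.

Fix finite sets $E_j\subset F_j$ that contain $F_j\cap(F_{j-1}\cup F_{j+1})$ and every point from which the number of outgoing arcs of $F_j$ is not two. For $e\in E_j$, the indices $l$ with $u_l(e)=u_j(e)$ form a set $I=\{j_0,\dots,j_1\}$ containing $j-1$ and $j$. We call $(e,I)$ a *node*. Note that $e\in E_l$ for $j_0<l\le j_1$.

Orient the components of $F_j\setminus E_j$, and let $+$ and $-$ denote boundary values from the left and from the right. The weights satisfy:

**(W)** The function $\rho_j:F_j\setminus E_j\to\mathbb C\setminus\{0\}$ is locally Hölder continuous. For each $e\in E_j$ there is $\alpha_j(e)\in\mathbb R$ such that, on each arc of $F_j$ leaving $e$, the function $|z-e|^{-\alpha_j(e)}\rho_j(z)$ extends to $e$ as a Hölder function without zeros. At each node the numbers
$$A_j=\sum_{j_0<l\le j}\alpha_l(e),\qquad j\in I,$$
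satisfy $A_j-A_l>-1$ for $l<j$.

The limits along different arcs are unrelated. The last condition makes the integrals below converge. When $|I|=2$ it reads $\alpha_j(e)>-1$.

Put $d\sigma_j=\rho_j(t)\,dt/(2\pi i)$ and $\widehat s(z)=\int ds(t)/(t-z)$. The Nikishin system $(s_{1,1},\dots,s_{1,p})$ is defined by
$$s_{j,j}=\sigma_j,\qquad ds_{j,l}=\widehat s_{j+1,l}\,d\sigma_j\quad (j<l).$$
Let $n_l=\lfloor (n+p-l)/p\rfloor$, so that $n_1\ge\dots\ge n_p$ and $\sum n_l=n$. Let $Q_n$ be *any* non-zero polynomial of degree at most $n$ such that
$$\int t^\nu Q_n(t)\,ds_{1,l}(t)=0,\qquad 0\le\nu<n_l,\quad 1\le l\le p. \tag{1.2}$$
The functions of second type are
$$\Psi_{n,0}=Q_n,\qquad \Psi_{n,j}(z)=\int_{F_j}\frac{\Psi_{n,j-1}(t)}{t-z}\,d\sigma_j(t),\quad 1\le j\le p .$$
We always write $k=\lfloor n/p\rfloor$.

We now state Nuttall's boundary value problem. A *type* $d$ assigns a real number, also written $d$, to each node. A *Nuttall function of order $n$ and type $d$* is a vector $\chi=(\chi_0,\dots,\chi_p)$ with $\chi_j$ holomorphic in $\mathbb C\setminus(F_j\cup F_{j+1})$, with continuous boundary values off $E_j\cup E_{j+1}$, and such that
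$$\chi_{j,\pm}=\pm\rho_j\,\chi_{j-1,\mp}\quad\text{on }F_j\setminus E_j, \tag{1.3}$$
$$\chi_0=O(z^n),\qquad \chi_j=O(z^{-n_j-1})\ \ (j\ge1),\qquad z\to\infty, \tag{1.4}$$
$$\chi_j=O(|z-e|^{A_j+d}),\qquad z\to e,\quad j\in I,\quad\text{at each node }(e,I). \tag{1.5}$$
We regard $\chi$ as the function $\chi(z^{(j)})=\chi_j(z)$ on $\mathcal R$.

**Proposition 1.1.** *The Nuttall functions of order $n$ and type $d$ are the holomorphic sections of a line bundle $L_n(d)$ on $\mathcal R$. Its degree does not depend on $n$, and*
$$L_{n+p}(d)=L_n(d)\otimes\mathcal O\big(p\,\infty^{(0)}-\infty^{(1)}-\dots-\infty^{(p)}\big).$$

Proposition 1.1 is proved in Section 2. Our main result is the following.

**Theorem 1.2.** *Assume (T) and (W). There is a type $d$, depending only on the surface and the weights, with the following property. For any choice of the polynomials $Q_n$, multiplied by suitable non-zero constants, there are Nuttall functions $\chi_n$ of order $n$ and type $d$ such that, as $n\to\infty$,*
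$$\Psi_{n,j}=\chi_{n,j}+o(e^{ku_j})\qquad\text{in }\mathbb C\setminus(F_j\cup F_{j+1}),\quad 0\le j\le p, \tag{1.6}$$
$$\Psi_{n,j}=\chi_{n,j,+}+\chi_{n,j,-}+o(e^{ku_j})\qquad\text{on }F_{j+1}\setminus E_{j+1},\quad 0\le j<p, \tag{1.7}$$
*uniformly on compact subsets. The leading term has exact order $e^{ku_j}$: the functions $|\chi_{n,j}|e^{-ku_j}$ are locally uniformly bounded in $\mathbb C\setminus(F_j\cup F_{j+1})$, and no subsequence of them tends to zero on a non-empty open set.*

To my knowledge this is new even for $p=1$. It places the leading term in an explicit space of bounded dimension. For the standard kinds of nodes we can single the leading term out.

Consider vectors $(Y_j)_{j\in I}$ near a node, and let the crossing of an arc of $F_j$ from $-$ to $+$ add $\rho_j(e)Y_{j-1}$ to $Y_j$, where $\rho_j(e)$ is the limit along that arc. Call the node *free* if its exponents $\alpha_j(e)$ vanish and a full turn around $e$ gives the identity. For $|I|=2$ this means that the limits of the weight along the outward oriented arcs add up to zero. A node is *regular* in the following cases.

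- **(R1)** $I=\{j-1,j\}$ and $e$ is an endpoint of $F_j$.
- **(R2)** $I=\{j-1,j\}$ and three arcs of $F_j$ meet at $e$. Moreover, either the node is free, or $|z-e|^{-\alpha_j(e)}d\sigma_j/|dz|$ has the same limit along the three arcs.
- **(R3)** $I=\{j-1,j,j+1\}$, each of $F_j$ and $F_{j+1}$ has three arcs at $e$, and the node is free.

A line bundle of degree $g$ has a non-zero section. It is called *special* if it has two independent sections. The special bundles form a closed set of codimension at least two, which is empty if $g\le1$.

**Theorem 1.3.** *Assume in addition that all nodes are regular, and take $d=-(1+\alpha_j(e))/2$ at each of them. Then $L_n(d)$ has degree $g$. Let $\Lambda$ be a sequence of indices such that no limit point of $(L_n(d))_{n\in\Lambda}$ is special. Then for large $n\in\Lambda$ both $Q_n$ and the non-zero Nuttall function $\chi_n$ of order $n$ and type $d$ are unique up to constant factors, and the conclusions of Theorem 1.2 hold along $\Lambda$ with this $\chi_n$.*

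Thus the $g$ zeros of $\chi_n$ solve a Jacobi inversion problem whose data move linearly with $k$. Theorems 1.2 and 1.3 are proved in Section 5.

We turn to the zeros and to the Hermite–Padé approximants $P_{n,l}/Q_n$, where $P_{n,l}$ is the polynomial part of $Q_n\widehat s_{1,l}$ at infinity.

**Corollary 1.4.** *Assume (T) and (W). There is an integer $N$, equal to $g$ if all nodes are regular, such that:*

*(i) For every neighborhood $U$ of $F_1$ and all large $n$, the polynomial $Q_n$ has at least $n-N$ zeros in $U$. For large $n$ the solutions of (1.2) span a space of dimension at most $N+1$.*

*(ii) With the normalization of Theorem 1.2, $\frac1n\log|Q_n|\to u_0/p$ in $L^1_{\rm loc}(\mathbb C)$, and*
$$\frac1n\sum_{Q_n(z)=0}\delta_z\ \stackrel{*}{\longrightarrow}\ \frac{\Delta u_0}{2\pi p}.$$

*(iii) The approximants converge in capacity outside $F_1$. More precisely, for every compact $Z\subset\mathbb C\setminus F_1$, every $\theta>0$ and every $l$,*
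$$\operatorname{cap}\big\{z\in Z: |\widehat s_{1,l}-P_{n,l}/Q_n|>e^{-k(u_0-u_1-\theta)}\big\}\to0 .$$

Corollary 1.4 is proved in Section 6. Starlike sets fit into this framework as follows.

**Proposition 1.5.** *Let $q\ge1$ be an integer, and let $\Delta_1,\dots,\Delta_p$ be finite unions of non-degenerate compact real intervals with $\Delta_j\cap\Delta_{j+1}=\emptyset$. Then the sets $F_j=\{z:z^q\in\Delta_j\}$ are the Nuttall contours of a surface satisfying (T). If each $\Delta_j$ is an interval, then $L_{n+pq}(d)\cong L_n(d)$ for all weights.*

For $q=p+1$ we recover the period $p(p+1)$ of [13, 14]. It comes from a torsion point of the Jacobian, whatever the weights are. For the stars (1.1) we obtain the following.

**Corollary 1.6.** *Let $d\sigma_1=h_1w_1|dz|$ on $S_0$ and $d\sigma_2=h_2w_2|dz|$ on $S_1$. Here $h_1,h_2$ are arbitrary non-vanishing complex Hölder functions. Each $w_j$ is a product of factors $|z-e|^{\alpha(e)}$, $\alpha(e)>-1$, over the endpoints of its star and, for $S_0$, the origin. Then all nodes are regular and $g=3$. For large $n$ at most three zeros of $Q_n$ lie outside a given neighborhood of $S_0$, and this bound is attained for some weights.*

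*Take the type of Theorem 1.3, and suppose that for $0\le\ell\le5$ no non-zero Nuttall function of order $\ell$ has $\chi_0=O(z^{\ell-1})$. This can be achieved by an arbitrarily small change of $h_1$. Then $\deg Q_n=n$ for large $n$, and the monic polynomials satisfy*
$$\lim_{\nu\to\infty}\frac{Q_{6\nu+\ell}(z)}{W(z)^\nu}=\chi^{(\ell)}_0(z)$$
*locally uniformly in $\mathbb C\setminus S_0$. Here $W\sim z^6$ is holomorphic with $|W|=\mathrm{const}\cdot e^{3u_0}$, and $\chi^{(\ell)}$ is the Nuttall function of order $\ell$ with $\chi_0^{(\ell)}\sim z^\ell$. In particular, $Q_{n+1}/Q_n$ converges along each residue class modulo six, outside $S_0$ and at most three points.*

Proposition 1.5 and Corollary 1.6 are proved in Section 7.

Two limitations should be stated. First, the surface is given here, and we do not address the part of Nuttall's program that asks for the surface attached to given germs. Second, our weights are smoother than the almost everywhere positive weights of [13].

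The transformation in Section 3 is the opening of lenses from the Deift–Zhou method. We use it in the $\bar\partial$ form due to McLaughlin and Miller [17], which Baratchart and Yattselev [6] applied to Padé approximants. The new step is in Section 4. Instead of constructing local parametrices, we prove a three-circles inequality with a constant independent of the exponent, and this controls every node. The rescaling argument used for regular nodes is a standard device from elliptic equations.

## 2. The contours $F_j$ and the Nuttall functions

Unless stated otherwise, the constants $C,c>0$ and those implied by $\asymp$ depend only on the surface and the weights. We fix a common Hölder exponent $\tau\in(0,1)$ in (W).

**Lemma 2.1.** *Let $e\in\mathbb C$, and let $I=\{j_0,\dots,j_1\}$, $j_0<j_1$, be a maximal set of indices on which $u_j(e)$ is constant. There is a rational $\kappa>0$ with the following properties.*

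*(a) The mean of the $u_j$, $j\in I$, equals $\operatorname{Re}h$ for a function $h$ holomorphic near $e$. As $r\to0$,*
$$r^{-\kappa}(u_j-\operatorname{Re}h)(e+r\zeta)\to v_j(\zeta),\qquad j\in I,$$
*locally uniformly. The $v_j$ are the numbers $\operatorname{Re}(c_a\zeta^\kappa)$, $a\in I$, in decreasing order, where the $c_a$ are distinct and add up to zero.*

*(b) For $j_0<j\le j_1$, the arcs of $F_j$ leave $e$ in distinct directions. In a thin sector around each of them,*
$$u_{j-1}(z)-u_j(z)\ge c\,|z-e|^{\kappa-1}\operatorname{dist}(z,F_j).$$

*(c) The total number of these arcs is $2\kappa$ if $|I|=2$, and $6\kappa$ if $|I|=3$. If $\kappa$ is an integer, $\pi$ is unramified at the points over $e$ where $u=u_{j_0}(e)$. If $|I|=2$ and $\kappa$ is not an integer, there is one such point and it is a simple branch point.*

*Proof.* Put $z=e+t^D$, where $D$ is a common multiple of the ramification indices of $\pi$. For small $t$ the numbers $u_j(z)-u_j(e)$, $j\in I$, are in some order the real parts of holomorphic functions $\varphi_a(t)$, $a\in I$, with $\varphi_a(0)=0$.

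No two branches of $u$ coincide identically. Indeed, one of them could be continued to a neighborhood of $\infty^{(0)}$, and no other branch tends to $+\infty$ there. Hence
$$\varphi_a-\varphi_b=c_{ab}t^{\nu_{ab}}(1+O(t)),\qquad c_{ab}\ne0 .$$
The real part of this difference vanishes on $2\nu_{ab}$ analytic arcs, which leave $0$ in distinct directions determined by the leading term. The preimage of each $F_j$, $j_0<j\le j_1$, is a union of such arcs.

Fix a direction and a thin short sector around it. By (T), no two consecutive contours enter the sector. If $F_j$ does not enter it, then $u_{j-1}>u_j$ throughout the sector. So the branches split into fixed groups of one or two, and different groups never take equal values there. In particular, each branch belongs to at most one pair that has an arc in the given direction.

If $\nu_{ab}>\nu_{aa'}$, then $\varphi_a-\varphi_{a'}$ and $\varphi_b-\varphi_{a'}$ have the same leading term, and $a'$ belongs to two such pairs. Therefore all $\nu_{ab}$ have a common value $D\kappa$. The mean of the $\varphi_a$ is a holomorphic function of $z$, which gives (a).

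In the sector around an arc of $F_j$ we have $u_{j-1}-u_j=|\operatorname{Re}(\varphi_a-\varphi_b)|$ for a single pair $a,b$. This gives (b). Counting arcs in the $t$-plane gives the first statement of (c).

Two branches that meet at a branch point are exchanged by a rotation of $t$ through a $D$th root of unity. For integer $\kappa$ this would force $c_a=c_b$. Finally, if $|I|=2$ and there is no ramification, both branches are holomorphic in $z$, so $\kappa$ is an integer. $\square$

At a point of $F_j\setminus E_j$ we have $|I|=2$ and $\kappa=1$. So the sheets $j-1$ and $j$ are glued crosswise there, and (1.3) prescribes a non-vanishing Hölder multiplicative jump across the curves that separate the sheets.

The *points of the node* $(e,I)$ are the points over $e$ at which $u=u_{j_0}(e)$. Every branch point of $\pi$ is of this kind. Let $\mathcal R^*$ be $\mathcal R$ with the points of all nodes and the points over $\infty$ removed.

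**Lemma 2.2.** *Near each point $x\in\mathcal R$ over $\mathbb C$, the relations (1.3) have a solution $S$ with the following properties. If $x\in\mathcal R^*$, then $|S|\asymp1$. If $x$ is a point of the node $(e,I)$, and $t$ is a local coordinate with $z-e=t^\mu$, then for some real $\beta$*
$$|S(z^{(j)})|\asymp|z-e|^{A_j}|t|^\beta . \tag{2.1}$$
*One can take $\beta=0$ if the exponents of the node vanish and (1.3), with the weights frozen at their limits, has a non-zero piecewise constant solution around $x$.*

*Proof.* In the first case, take the exponential of the Cauchy integral of a logarithm of the jump.

In the second case, choose a branch of $(z-e)^{A_j}$ in each sector of the $t$-disc that belongs to sheet $j$, and look for $S/(z-e)^{A_j}$. Its jumps are Hölder and non-vanishing up to $t=0$ on each arc. For a Hölder density $f$ on an arc leaving $0$, the Cauchy integral equals $-\frac{f(0)}{2\pi i}\log t+O(1)$ [18]. So the same construction gives (2.1). Under the last hypothesis the limiting jumps have product one. Then $\beta$ is an integer, and we divide by $t^\beta$. $\square$

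**Proof of Proposition 1.1.** By Morera's theorem, a local solution of (1.3) divided by $S$ is holomorphic, except possibly at a point of a node. There (1.5) prescribes a lower bound for its order in $t$. So near every point, the solutions of (1.3)–(1.5) are the holomorphic multiples of one generator. At $\infty^{(0)}$ the generator is $z^n$, and at $\infty^{(j)}$ it is $z^{-n_j-1}$. This defines $L_n(d)$.

Passing from $n$ to $n+1$ raises exactly one $n_j$ by one, and so twists the bundle by $\infty^{(0)}-\infty^{(j)}$. The remaining assertions follow. $\square$

Let $\Phi$ be the meromorphic function on the universal cover of $\mathcal R$ with $|\Phi|=e^u$. Deck transformations multiply it by a unitary character. If $n=pk+\ell$, then division by $\Phi^k$ identifies the sections of $L_n(d)$ with the multivalued sections of $L_\ell(d)$ that have the character of $\Phi^{-k}$. We identify the Jacobian with the torus of unitary characters in the usual way [9].

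## 3. The functions of second type $\Psi_{n,j}$

Say that a function $f$ on a smooth arc leaving $e$ has *order $\xi$* if $|f(z)|\le C|z-e|^\xi$ and
$$|f(z)-f(z')|\le C|z-e|^{\xi-\tau}|z-z'|^\tau\qquad\text{for }|z-z'|\le|z-e|/2 .$$
We use the following standard fact [18]. If $\xi>-1$, the Cauchy integral of $f$ has continuous boundary values on the open arc and satisfies the Plemelj formula. Near $e$ it is $O(|z-e|^{\xi'})$ for every $\xi'<\min(\xi,0)$. The bounds depend only on the constants above and on the smoothness of the arc.

By (T) and Cauchy's estimates, a function that is holomorphic off $F_{j-1}$ or off $F_{j+1}$ and is $O(|z-e|^\xi)$ has order $\xi$ on the arcs of $F_j$. Induction then gives, at a node and for $j\in I$,
$$\Psi_{n,j}=O(|z-e|^\xi)\quad\text{for }\xi<\min_{i\in I,\ i\le j}(A_j-A_i),\qquad \widehat s_{j+1,l}=O(|z-e|^\xi)\quad\text{for }\xi<\min_{i\in I,\ i\ge j}(A_i-A_j). \tag{3.1}$$
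By (W) we may take $\xi>-1$ in both estimates, and all our integrals converge. Thus $\Psi_{n,j}$ is holomorphic off $F_j$, and
$$\Psi_{n,j,+}-\Psi_{n,j,-}=\rho_j\Psi_{n,j-1}\quad\text{on }F_j\setminus E_j . \tag{3.2}$$
The next lemma is classical on the real line [10]. From now on we often omit the index $n$.

**Lemma 3.1.** *We have $\Psi_j=O(z^{-n_j-1})$ at infinity for $j\ge1$. With $\widehat s_{l+1,l}:=1$,*
$$Q_n\widehat s_{1,l}-P_{n,l}=\sum_{j=1}^l(-1)^{j-1}\widehat s_{j+1,l}\Psi_j . \tag{3.3}$$

*Proof.* We show by induction on $j$ that $\int t^\nu\Psi_{j-1}\,ds_{j,l}=0$ for $\nu<n_l$ and $l\ge j$. The case $l=j$ then gives the first assertion. For $j=1$ the claim is (1.2).

Assume it for $j$, and let $l>j$ and $\nu<n_l\le n_j$. Then
$$z^\nu\Psi_j(z)=\int\frac{t^\nu\Psi_{j-1}(t)}{t-z}\,d\sigma_j(t).$$
Integration against $s_{j+1,l}$ gives $\int z^\nu\Psi_j\,ds_{j+1,l}=-\int t^\nu\Psi_{j-1}\,ds_{j,l}=0$.

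Fubini's theorem applies here. Near a common point $e$ of the two contours we have $|t-z|\ge c(|t-e|+|z-e|)$. By (3.1) and (W), the two densities have exponents that exceed $-1$ and whose sum exceeds $-1$.

Next put $R_{j,l}(z)=\int\Psi_{j-1}(t)\,ds_{j,l}(t)/(t-z)$. Then $R_{1,l}$ is the left side of (3.3), and $R_{l,l}=\Psi_l$. Subtracting $\widehat s_{j+1,l}(z)$ from $\widehat s_{j+1,l}(t)$ under the integral and using Fubini's theorem again, we get $R_{j,l}=\widehat s_{j+1,l}\Psi_j-R_{j+1,l}$ for $j<l$. This proves (3.3). $\square$

Let $\varrho_j(z)=\min(1,\operatorname{dist}(z,E_j))$ and $\vartheta_j(z)=\operatorname{dist}(z,F_j)/\varrho_j(z)$. For a small $c_0>0$, put $U_j=E_j\cup\{\vartheta_j\le c_0\}$. By (T), this compact set meets $F_{j-1}\cup F_{j+1}$ only at points of $F_j$. By Lemma 2.1(b), on $U_j$ we have
$$u_{j-1}-u_j\ge c\,|z-e|^\kappa\vartheta_j\ \text{ near }e\in E_j,\qquad u_{j-1}-u_j\ge c\,\vartheta_j\ \text{ away from }E_j. \tag{3.4}$$

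**Lemma 3.2.** *There is a function $\eta_j\in C^1(\mathbb C\setminus F_j)$, supported in $U_j$, with continuous boundary values $\eta_{j,\pm}=\pm1/\rho_j$ on $F_j\setminus E_j$, such that near $e\in E_j$*
$$|\eta_j|\le C|z-e|^{-\alpha_j(e)},\qquad |\bar\partial\eta_j|\le C|z-e|^{-\alpha_j(e)-1}\vartheta_j^{\tau-1}. \tag{3.5}$$
*Away from $E_j$, the same bounds hold without the powers of $|z-e|$.*

*Proof.* Cover $F_j\setminus E_j$, with bounded overlap, by discs centered on it of radius $c_0\varrho_j/2$, where $\varrho_j$ is evaluated at the center. Each disc lies in $U_j$ and is divided by $F_j$ into two sides. The function $1/\rho_j$ has order $-\alpha_j(e)$ at $e$. Hence its Whitney extension to such a disc satisfies (3.5), with the full gradient in place of $\bar\partial$.

Multiply the extension by $\pm1$ on the two sides. Then glue by a partition of unity along $F_j\setminus E_j$ whose gradients are $O(1/\varrho_j)$. $\square$

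Define $\psi=\psi_n$ on $\mathcal R$ by $\psi(z^{(j)})=\psi_j(z)$, where
$$\psi_j=\Psi_j-\eta_{j+1}\Psi_{j+1}\quad(j<p),\qquad \psi_p=\Psi_p . \tag{3.6}$$
Near $F_j\setminus E_j$ we have $\psi_j=\Psi_j$. On this set, (3.2) gives
$$\psi_{j-1,\pm}=\Psi_{j-1}\mp\Psi_{j,\pm}/\rho_j=\mp\Psi_{j,\mp}/\rho_j .$$
Thus $\psi$ satisfies the scalar relations (1.3) exactly, and
$$\Psi_{j-1}=\psi_{j-1,+}+\psi_{j-1,-}\quad\text{on }F_j\setminus E_j. \tag{3.7}$$
It also satisfies (1.4). It fails to be holomorphic only through
$$\bar\partial\psi_j=-(\bar\partial\eta_{j+1})\Psi_{j+1}. \tag{3.8}$$

To estimate this term we use two elementary facts. First, $e^{-x}\le Cx^{-\tau/2}$ for $x>0$. Second, for a smooth arc $\gamma$ and a bounded set $\Omega$,
$$\sup_{t\in\mathbb C}\iint_\Omega\frac{\operatorname{dist}(s,\gamma)^{\tau/2-1}}{|t-s|}\,dA(s)<\infty . \tag{3.9}$$
Indeed, integration along $\gamma$ produces only a logarithmic singularity in the transverse variable. The integrands in (3.9) are also uniformly integrable. So a function dominated by $\operatorname{dist}(s,\gamma)^{\tau/2-1}$ has a continuous Cauchy area transform.

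## 4. Behavior of $\Psi_{n,j}$ near the nodes

Fix a node $(e,I)$ and assume $e=0$. Choose $\delta>0$, the same for all nodes, so small that the local descriptions above hold in $|z|\le2\delta$, and that this disc meets neither $F_{j_0}$ nor $U_{j_1+1}$. In the disc, $\Psi_{j_0}$ is holomorphic and $\psi_{j_1}=\Psi_{j_1}$. Put
$$\|\Psi(z)\|=\max_{j\in I}|\Psi_j(z)|\,|z|^{-A_j}e^{-ku_j(z)},\qquad m(r)=\sup_{|z|=r}\|\Psi(z)\|,\qquad \varepsilon=k^{-1/\kappa}.$$

**Lemma 4.1.** *There are $K\ge1$ and $C_1$ such that, for all large $n$ and every real $d$,*
$$\sup_{K\varepsilon\le r\le\delta}r^{-d}m(r)\le C_1\big[(K\varepsilon)^{-d}m(K\varepsilon)+\delta^{-d}m(\delta)\big]. \tag{4.1}$$
*The constants do not depend on $d$.*

*Proof.* Let $X$ be the left side of (4.1), which is finite, and let $B$ be the bracket on the right. In this proof the constants are independent of $K$, $d$ and $n$.

By (3.5) and $u_{j+1}\le u_j$, the triangular transformation (3.6) and its inverse are bounded in our norm. Hence
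$$\|\Psi(z)\|\asymp\max_{j\in I}|\psi_j(z)|\,|z|^{-A_j}e^{-ku_j(z)}. \tag{4.2}$$

Take a point of the node, with coordinate $z=t^\mu$, and take $S$ and $\beta$ from Lemma 2.2. Write $\beta-\mu d=l+\gamma$ with $l\in\mathbb Z$ and $0\le\gamma<1$. On the annulus $\Omega=\{K\varepsilon\le|t|^\mu\le\delta\}$ define
$$f=t^l\psi/(S\Phi^k).$$
This function is continuous, because $\psi$ and $S$ have the same jumps. By (2.1), on sheet $j$,
$$|t|^\gamma|f(t)|\asymp|z|^{-d}\,|\psi_j(z)|\,|z|^{-A_j}e^{-ku_j(z)}. \tag{4.3}$$

By (3.8), (3.5) and (3.4), on the same sheet and for $j<j_1$,
$$|t|^\gamma\Big|\frac{\partial f}{\partial\bar t}\Big|\le CX|t|^{-1}\vartheta_{j+1}^{\tau-1}e^{-ck|z|^\kappa\vartheta_{j+1}}.$$
For $j=j_1$ the derivative vanishes. In all cases the left side is at most $CX\,b(t)$, where
$$b(t)=|t|^{-1}(k|z|^\kappa)^{-\tau/2}\sum_{j_0<i\le j_1}\vartheta_i(z)^{\tau/2-1}.$$

Divide $\Omega$ into the annuli $2^\nu K\varepsilon\le|z|\le2^{\nu+1}K\varepsilon$. On each of them, $\vartheta_i$ is comparable to the distance from $t$ to the preimage of $F_i$, divided by $|t|$. So (3.9), after scaling, gives
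$$\sup_{t\in\mathbb C}\iint_\Omega\frac{b(s)}{|t-s|}\,dA(s)\le C\sum_{\nu\ge0}(2^\nu K)^{-\kappa\tau/2}\le CK^{-\kappa\tau/2}. \tag{4.4}$$

Let $T(t)=\frac1\pi\iint_\Omega\frac{\bar\partial f(s)}{t-s}\,dA(s)$. Since $0\le\gamma<1$,
$$\frac{|t/s|^\gamma}{|t-s|}\le\frac1{|t-s|}+\frac1{|s|}.$$
Hence (4.4), used at $t$ and at $0$, gives $|t|^\gamma|T(t)|\le CXK^{-\kappa\tau/2}$.

The function $f-T$ is continuous on $\Omega$ and holomorphic inside. So $|t|^\gamma|f-T|$ satisfies the maximum principle. By (4.2) and (4.3),
$$\sup_\Omega|t|^\gamma|f|\le CB+CXK^{-\kappa\tau/2}.$$
Taking the maximum over the points of the node, and using (4.2) and (4.3) again, we get $X\le CB+CXK^{-\kappa\tau/2}$. It remains to choose $K$ large. $\square$

From now on $K$ is fixed. The region $|z|\lesssim\varepsilon$ is described by a limiting problem. Let $F_j^0$, $j_0<j\le j_1$, be the union of the rays tangent to $F_j$ at $0$. On each ray put $\rho^0_j(\zeta)=|\zeta|^{\alpha_j(0)}\lim|z|^{-\alpha_j(0)}\rho_j(z)$, the limit being taken along the corresponding arc.

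A *model solution of exponent $d$* is a vector $(Y_j)_{j\in I}$ with the following properties.

- $Y_{j_0}$ is entire. For $j>j_0$, the function $Y_j$ is holomorphic off $F_j^0$ and $Y_{j,+}-Y_{j,-}=\rho_j^0Y_{j-1}$.
- $Y_j=O(|\zeta|^\xi)$ at $0$ for some $\xi>-1$.
- $Y_j=O(|\zeta|^{A_j+d}e^{v_j(\zeta)})$ at infinity.

**Lemma 4.2.** *(a) There is $C_2$ such that $m(K\varepsilon)\le C_2\,m(2K\varepsilon)$ for all large $n$.*

*(b) Suppose that, along a sequence $n\to\infty$, we have $m(K\varepsilon)=1$ and $m(r)\le C(r/\varepsilon)^d$ for $K\varepsilon\le r\le\delta$. Then there is a non-zero model solution of exponent $d$.*

*Proof.* With $h$ from Lemma 2.1(a), put
$$Y_j^\varepsilon(\zeta)=\varepsilon^{-A_j}\Psi_j(\varepsilon\zeta)e^{-kh(\varepsilon\zeta)},\qquad j\in I.$$
These functions satisfy (3.2) on $F_j/\varepsilon$ with the weights $\rho_j^\varepsilon(\zeta)=\varepsilon^{-\alpha_j(0)}\rho_j(\varepsilon\zeta)$. On bounded sets the rescaled arcs converge in $C^1$ to the rays. The weights converge to $\rho^0_j$, and they have order $\alpha_j(0)$ with uniform constants.

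Fix $R\ge2K$. Define a lower triangular matrix $M^\varepsilon=(M_{jl})_{j,l\in I}$ by $M_{ll}=1$ and
$$M_{jl}(\zeta)=\frac1{2\pi i}\int_{(F_j/\varepsilon)\cap\{|t|\le2R\}}\frac{M_{j-1,l}(t)\rho_j^\varepsilon(t)}{t-\zeta}\,dt,\qquad j>l .$$
As in (3.1), its entries are $O(|\zeta|^\xi)$ at $0$ with $\xi>-1$, and they are bounded on $1\le|\zeta|\le R$, uniformly in $\varepsilon$. Since $\det M^\varepsilon=1$, the inverse is also uniformly bounded on this annulus.

The columns of $M^\varepsilon$ have the same jumps as $Y^\varepsilon$. So $H^\varepsilon=(M^\varepsilon)^{-1}Y^\varepsilon$ is holomorphic in $0<|\zeta|<2R$. The identity $H_j=Y_j^\varepsilon-\sum_{l<j}M_{jl}H_l$ shows inductively that the singularity at $0$ is removable. By Lemma 2.1(a),
$$\|\Psi(\varepsilon\zeta)\|\asymp|Y^\varepsilon(\zeta)|\asymp|H^\varepsilon(\zeta)|,\qquad 1\le|\zeta|\le R,$$
with constants depending on $R$. The maximum principle for $H^\varepsilon$, with $R=2K$, proves (a).

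Under the hypothesis of (b), $H^\varepsilon$ is uniformly bounded in $|\zeta|\le R$, and its maximum on $|\zeta|=K$ is bounded below. So a subsequence converges to a non-zero holomorphic vector. By dominated convergence, $M^\varepsilon$ converges off the rays to the matrix built from the $\rho^0_j$.

A diagonal argument in $R$ gives a non-zero limit $Y$ of $Y^\varepsilon$. It has the required jumps and the required behavior at $0$. The bound at infinity follows from the hypothesis and Lemma 2.1(a). $\square$

**Lemma 4.3.** *At a regular node there is no non-zero model solution of exponent $d=-(1+\alpha)/2$, where $\alpha$ is the exponent of the weight. In case (R3) one can take $\beta=0$ in Lemma 2.2.*

*Proof.* Consider first (R1) and (R2), and relabel $I=\{0,1\}$. Here $\kappa=1/2$ and $\kappa=3/2$ respectively, and $v_0=-v_1$ is a positive multiple of $|\operatorname{Re}(e^{i\theta}\zeta^\kappa)|$ for some $\theta$. On each ray, $\rho_1^0$ is a constant multiple of $\zeta^\alpha$. Given a model solution, put
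$$\mathcal D=Y_0\,(\zeta Y_1'-\alpha Y_1)-\zeta Y_0'\,Y_1 .$$
A direct computation shows that $\mathcal D$ has no jumps.

The jump relation continues $Y_1$ analytically across each ray. Cauchy's estimates on discs of radius $c|\zeta|$ give $\zeta Y_1'=O(|\zeta|^\xi)$ at $0$, with $\xi>-1$. So $\mathcal D$ is entire.

For large $\zeta$, use discs of radius $|\zeta|^{1-\kappa}$. On such a disc $v_0$ varies by $O(1)$, and $v_0=O(1)$ if the disc meets a ray. Hence $\zeta Y_j'$ obeys the same bound as $Y_j$ with an extra factor $|\zeta|^\kappa$. Therefore
$$\mathcal D=O(|\zeta|^{2d+\alpha+\kappa})=O(|\zeta|^{\kappa-1}).$$
In case (R1) this gives $\mathcal D=0$. In case (R2) it shows that $\mathcal D$ is constant, and we check that $\mathcal D(0)=0$.

If the node is free, then $\alpha=0$ and $Y_1$ is a piecewise constant multiple of $Y_0$ plus an entire function. So $\mathcal D(0)=0$.

In the other case of (R2), let $\omega=e^{2\pi i/3}$. The map $(Y_0(\zeta),Y_1(\zeta))\mapsto(Y_0(\omega\zeta),\omega Y_1(\omega\zeta))$ preserves model solutions and has order three. It is therefore enough to treat its eigenvectors. If the eigenvalue is $1$, then $\mathcal D(\omega\zeta)=\omega^{-1}\mathcal D(\zeta)$. Otherwise $Y_0(0)=0$, and then $\mathcal D=O(|\zeta|^{1+\xi})$ at $0$. In both cases $\mathcal D(0)=0$.

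Thus $\mathcal D=0$. Suppose that $Y_0\not\equiv0$. Then in each sector $Y_1$ is a constant multiple of $\zeta^\alpha Y_0$, and the constants cannot vanish on both sides of a ray. Where the constant is not zero, $Y_0=O(|\zeta|^de^{-v_0})$, with $d<0$.

In case (R1) this holds in the whole plane, which contradicts Liouville's theorem. In case (R2) it holds in two of the three sectors. Then $Y_0$ is bounded in a half-plane and decays like $\exp(-c|\zeta|^{3/2})$ along an interior ray, which again forces $Y_0=0$.

So $Y_0=0$. Now $Y_1$ is entire, has polynomial growth and tends to zero along a ray. Hence $Y_1=0$.

In case (R3), relabel $I=\{0,1,2\}$. By Lemma 2.1, $\kappa=1$ and there are six rays, which belong alternately to $F_1^0$ and $F_2^0$. In the six sectors, taken in cyclic order, the function $\operatorname{Re}(c_a\zeta)$ occupies the positions $0,0,1,2,2,1$ in the ordering $v_0\ge v_1\ge v_2$.

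Since the node is free, there is a piecewise constant solution of the jump relations that equals $(1,0,0)$ in the first of these sectors. Follow it across the rays in both directions. In each sector, its component at the position of $a$ is non-zero and its later components vanish. The components at the position of $a$ satisfy (1.3) with frozen weights, which proves the assertion on $\beta$.

Multiplying this solution by $e^{c_a\zeta}$ gives a model solution $Y^a$ of exponent $0$. In any sector the three vectors $Y^a$ form a triangular matrix with non-zero diagonal.

Now let $Y$ have exponent $-1/2$, and replace one column of this matrix by $Y$. The determinant has no jumps and has a removable singularity at $0$. It is $O(|\zeta|^{-1/2})$ at infinity, because $v_0+v_1+v_2=0$. So it vanishes, and Cramer's rule gives $Y=0$. $\square$

**Proposition 4.4.** *For each node there are $d$ and $C$ such that, for all large $n$ and every choice of $Q_n$,*
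$$m(r)\le C\,r^d\,m(\delta),\qquad K\varepsilon\le r\le\delta . \tag{4.5}$$
*At a regular node one can take $d=-(1+\alpha)/2$.*

*Proof.* Let $X$ be the left side of (4.1). By Lemma 4.2(a),
$$(K\varepsilon)^{-d}m(K\varepsilon)\le C_2\,2^d\,(2K\varepsilon)^{-d}m(2K\varepsilon)\le C_2\,2^dX .$$
Choose $d$ so negative that $C_1C_22^d\le1/2$. Then (4.1) gives $X\le2C_1\delta^{-d}m(\delta)$, which is (4.5).

Now let the node be regular, and let $d=-(1+\alpha)/2$. If (4.5) fails, there is a sequence $n\to\infty$ along which $X>0$ and $m(\delta)=o(X)$. Then (4.1) gives $X\le2C_1(K\varepsilon)^{-d}m(K\varepsilon)$. After normalization, the hypothesis of Lemma 4.2(b) holds. This contradicts Lemma 4.3. $\square$

## 5. Strong asymptotics of the polynomials $Q_n$

Let $d$ be the type given by Proposition 4.4. Fix $R_0$ so that all the sets $U_j$ and all the discs around the nodes lie in $|z|<R_0$. Remove from $\mathcal R$ the points over $|z|>R_0$ and, for each node, the points $z^{(j)}$ with $j\in I$ and $|z-e|<\delta$. Call the remaining compact set $\mathcal K$. We normalize $Q_n$ by
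$$\sup_{z^{(j)}\in\mathcal K}|\Psi_{n,j}(z)|e^{-ku_j(z)}=1 . \tag{5.1}$$

**Proposition 5.1.** *The quantities $|\Psi_{n,j}(z)|e^{-ku_j(z)}$ are uniformly bounded for $z^{(j)}$ in compact subsets of $\mathcal R^*$. Every sequence of indices tending to infinity has a subsequence along which:*

*(a) $\ell=n-pk$ is constant and the character of $\Phi^{-k}$ converges, so that $L_n(d)$ converges to a bundle $L_\infty$;*

*(b) $\psi_n/\Phi^k$ converges locally uniformly over $\mathcal R^*$ to a non-zero multivalued section $G$ of $L_\ell(d)$ with the limiting character, that is, to a non-zero section of $L_\infty$.*

*Proof.* By (5.1) and Proposition 4.4, at each node
$$|\Psi_{n,j}(z)|e^{-ku_j(z)}\le C|z-e|^{A_j+d},\qquad j\in I,\quad K\varepsilon\le|z-e|\le\delta . \tag{5.2}$$
For $|z|\ge R_0$, Lemma 3.1 and the maximum principle give
$$|Q_n|e^{-ku_0}\le C|z|^{\ell},\qquad |\Psi_{n,j}|e^{-ku_j}\le C|z|^{k-n_j-1}\quad(j\ge1). \tag{5.3}$$
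Since $\varepsilon\to0$, the first assertion follows. Part (a) holds along a subsequence by compactness.

We need the following observation. Suppose that $z\in U_{j+1}$ and that $z^{(j)}$ stays in a compact subset of $\mathcal R^*$. Then $z$ stays away from $E_{j+1}$, and hence from $F_{j+2}$. So $z^{(j+1)}$ also stays in a compact subset of $\mathcal R^*$. In particular, $|\psi_n|e^{-ku}$ is locally uniformly bounded on $\mathcal R^*$.

Take a small disc in $\mathcal R^*$, and let $S$ be as in Lemma 2.2. The functions $f_n=\psi_n/(S\Phi^k)$ are continuous and uniformly bounded on the disc. By (3.4), (3.5) and (3.8), on sheet $j$,
$$|\bar\partial f_n|\le Ck^{-\tau/2}\operatorname{dist}(z,F_{j+1})^{\tau/2-1},$$
and $\bar\partial f_n=0$ if $j=p$. By (3.9), $f_n$ differs from a holomorphic function by $O(k^{-\tau/2})$.

Montel's theorem and a diagonal argument now give a locally uniform limit $G$ of $\psi_n/\Phi^k$ along a subsequence. It is holomorphic on the sheets, satisfies (1.3), and has the limiting character. By (5.2) and (4.2) it satisfies (1.5). By (5.3) it satisfies (1.4) with $\ell$ in place of $n$.

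Suppose that $G=0$. We have $\Psi_p=\psi_p$ and $\Psi_j=\psi_j+\eta_{j+1}\Psi_{j+1}$. Downward induction on $j$, using the observation above, shows that $|\Psi_{n,j}|e^{-ku_j}\to0$ uniformly on $\mathcal K$. This contradicts (5.1). $\square$

We use the following classical facts [9]. Let $D,D'$ be effective divisors of the same degree. There is a multivalued meromorphic function $R_{D',D}$ with divisor $D'-D$ and single-valued modulus. Normalized at a base point, it tends to $1$ locally uniformly off $D$ as $D'\to D$. Its character is the image of $D'-D$ under the Abel map.

The Abel map is open at $D$ if no non-zero holomorphic differential vanishes on $D$. This is the case if $\deg D\ge2g-1$, and also if $\deg D=g$ and $\mathcal O(D)$ is not special.

**Proof of Theorem 1.2.** Take a subsequence as in Proposition 5.1. Let $x$ be a point of a node, fixed once and for all, and let $D=2g\,x$.

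The character of $\Phi^kG$ tends to the trivial one. So there are divisors $D_n\to D$ such that
$$\chi_n=\Phi^k\,G\,R_{D_n,D} \tag{5.4}$$
is single-valued. This is a Nuttall function of order $n$ and type $d-2g$, and
$$|\psi_n-\chi_n|\,e^{-ku}\to0\quad\text{locally uniformly on }\mathcal R^*. \tag{5.5}$$

Measure the distance from $\psi_ne^{-ku}$ to the set of all $\chi e^{-ku}$, with $\chi$ of order $n$ and type $d-2g$, in a fixed translation-invariant metric for locally uniform convergence on $\mathcal R^*$. We have shown that every subsequence has a further subsequence along which this distance tends to zero. So the $\chi_n$ can be chosen to satisfy (5.5) along the whole sequence.

Now (1.7) follows from (3.7). On compact subsets of $\mathbb C\setminus(F_j\cup F_{j+1})$,
$$\Psi_j-\psi_j=\eta_{j+1}\Psi_{j+1}=O(e^{ku_{j+1}})=o(e^{ku_j}),$$
which gives (1.6). Finally, every limit of $|\chi_n|e^{-ku}$ is the modulus of a non-zero section $G$. Such a section has finitely many zeros, because $\mathcal R$ is connected. This proves the last assertion. $\square$

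**Proof of Theorem 1.3.** We first compute the degree. Let $\chi$ be a non-zero meromorphic section of $L_n(d)$. By (1.3), the product $\chi_{j-1}\chi_j$ changes sign across $F_j$. So $\Pi=(\chi_0\cdots\chi_p)^2$ is a rational function. A zero of $\chi$ at a point of $\mathcal R$ adds two to the order of $\Pi$ at its projection. It remains to find the contributions of the local generators.

At infinity they contribute $2p$, by (1.4). At a node of kind (R3) they contribute nothing, because $\beta=0$ and $d=-1/2$.

At a node of kind (R1) or (R2) there is a single point, which is a simple branch point. The local solutions $St^l$ satisfy $|\chi_{j-1}|\asymp|z-e|^y$ and $|\chi_j|\asymp|z-e|^{y+\alpha}$, where $y$ runs through an arithmetic progression with difference $1/2$. The number of arcs is odd, so the order $4y+2\alpha$ of $(\chi_{j-1}\chi_j)^2$ at $e$ is odd. Condition (1.5) says that this order is at least $-2$. So the generator contributes $-1$.

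By the Riemann–Hurwitz formula there are $2g+2p$ such nodes. The orders of $\Pi$ add up to zero, so
$$2\deg L_n(d)+2p-(2g+2p)=0,$$
and the degree is $g$.

The set of special bundles is closed. So $L_n(d)$ is not special for large $n\in\Lambda$, and $\chi_n$ is unique up to a factor.

Take a subsequence of $\Lambda$ as in Proposition 5.1, and now let $D$ be the divisor of $G$. It has degree $g$, and $\mathcal O(D)\cong L_\infty$ is not special. So we can again find $D_n\to D$ for which (5.4) is single-valued. This time $\chi_n$ has type $d$, since the poles of $R_{D_n,D}$ are cancelled by the zeros of $G$. The convergence (5.5) holds off $D$, and near $D$ by the maximum principle. The rest of the proof of Theorem 1.2 is unchanged.

Finally, suppose that (1.2) has two independent solutions along a subsequence of $\Lambda$. We may assume that (a) of Proposition 5.1 holds. Then $G$ is determined up to a factor. Choose $z_0\notin F_1$ with $G(z_0^{(0)})\neq0$, and choose solutions with $Q_n(z_0)=0$. Proposition 5.1, applied to these solutions, gives a contradiction. $\square$

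## 6. The $n$th root asymptotics and the zeros of $Q_n$

**Proof of Corollary 1.4.** Let $N=\deg L_n(d)$, with $d$ from Proposition 4.4. By Theorem 1.3, $N=g$ if all nodes are regular. It suffices to argue along a subsequence as in Proposition 5.1. There $Q_n/\Phi^k\to G$ locally uniformly on sheet $0$. After division by $z^\ell$, the convergence also holds near $\infty^{(0)}$, by the maximum principle.

(i) The section $G$ has exactly $N$ zeros on $\mathcal R$. By Hurwitz's theorem, the number of zeros of $Q_n$ outside $U$, plus $n-\deg Q_n$, is at most $N$ for large $n$. If the solution space had dimension $N+2$ or more, we could prescribe $N+1$ zeros outside a fixed bounded $U$.

(ii) The subharmonic functions $k^{-1}\log|Q_n|$ are locally uniformly bounded above, by (5.3) and the maximum principle. They converge to $u_0$ almost everywhere, and hence in $L^1_{\rm loc}$. Now take Laplacians and use $n/k\to p$.

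(iii) Remove from $Z$ small discs around the projections of the zeros of $G$ and around the points of all the $E_j$. On what remains, $|Q_n|\ge ce^{ku_0}$ for large $n$. The functions $\widehat s_{j+1,l}$ are bounded there, and $|\Psi_j|\le Ce^{ku_j}\le Ce^{ku_1}$ for $j\ge1$. So (3.3) gives
$$|\widehat s_{1,l}-P_{n,l}/Q_n|\le Ce^{-k(u_0-u_1)}.$$
The union of the removed discs can be given arbitrarily small capacity. $\square$

## 7. Starlike sets

**Proof of Proposition 1.5.** Let $q=1$ first. Write $\operatorname{Bal}_j$ for balayage onto $\Delta_j$. Put $\lambda_0=(p+1)\delta_\infty$ and $\lambda_{p+1}=0$, and consider the system
$$2\lambda_j=\operatorname{Bal}_j(\lambda_{j-1}+\lambda_{j+1}),\qquad 1\le j\le p .$$
Iteration from zero gives increasing sequences of measures with masses at most $p+1-j$. Their limits solve the system, and therefore have masses exactly $p+1-j$.

Let $V_j$ be the logarithmic potential of $\lambda_j$ for $1\le j\le p$, and put $V_0=V_{p+1}=0$. The Green potential of $\lambda_{j-1}+\lambda_{j+1}$ in $\overline{\mathbb C}\setminus\Delta_j$ is
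$$\Gamma_j=V_{j-1}-2V_j+V_{j+1}+\text{const}.$$
It is positive off $\Delta_j$, vanishes continuously on $\Delta_j$, and is symmetric in the real axis.

Put $u_j=V_j-V_{j+1}+\text{const}$, with the constants chosen so that $u_{j-1}-u_j=\Gamma_j$. The sum $u_{j-1}+u_j$ is harmonic near $\Delta_j$. By the reflection principle, $\Gamma_j$ continues harmonically to $-\Gamma_j$ across $\Delta_j$. Hence $u_{j-1}$ and $u_j$ continue each other.

For general $q$, replace $u_j(z)$ by $q^{-1}u_j(z^q)$. Glue the connected sheets $\overline{\mathbb C}\setminus(F_j\cup F_{j+1})$ crosswise along the $F_j$, and compactify. The $u_j$ define a function on the resulting connected surface that is harmonic over $\mathbb C$, since the finitely many remaining singularities are removable. It has the required behavior over $\infty$, and its Nuttall contours are the $F_j$.

If every $\Delta_j$ is an interval, the surface for $q=1$ has $2p$ branch points, and so has genus zero. Its function $\Phi$ is then single-valued. For general $q$, the function $\Phi^q$ is its pull-back, up to a constant factor. Multiplication by $\Phi^q$ maps $L_n(d)$ onto $L_{n+pq}(d)$. $\square$

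**Proof of Corollary 1.6.** Apply Proposition 1.5 with $p=2$ and $q=3$. There are nine nodes of kind (R1), and one of kind (R2) at the origin. So there are ten simple branch points, and $g=3$. Corollary 1.4 gives the bound on the zeros.

The stated hypothesis says that $L_\ell(d)\otimes\mathcal O(-\infty^{(0)})$ has no non-zero section. So $L_\ell(d)$ is not special, and $\chi^{(\ell)}$ exists and is unique. For $n=6\nu+\ell$, the Nuttall functions are the multiples of $\Phi^{3\nu}\chi^{(\ell)}$. Choose the additive constant in $u$ so that $\Phi^3=W$ on sheet $0$.

By Theorem 1.3, suitable multiples of $Q_n/W^\nu$ converge to $\chi_0^{(\ell)}$. After division by $z^\ell$, they also converge at infinity. Hence $\deg Q_n=n$ for large $n$, and the limit holds for the monic polynomials.

It remains to vary the weights. Multiply $h_1$ by $\prod_{i=1}^3(z-z_i)/(z-z_i')$, where $z_i,z_i'\notin S_0$. By (1.3), this twists every $L_n(d)$ by the divisor
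$$\sum_{i=1}^3\big(z_i'^{(0)}-z_i^{(0)}\big).$$
Choose the $z_i$ so that $\sum z_i^{(0)}$ is not special. As the $z_i'$ vary near the $z_i$, these twists fill a neighborhood of zero in the Jacobian. The hypothesis fails only on six translates of the theta divisor, which form a nowhere dense set. So an arbitrarily small change of $h_1$ makes it hold.

Products of such factors realize every twist, because a neighborhood of zero generates the Jacobian. In particular, we can arrange that $L_0(d)\cong\mathcal O(D)$, where $D$ is a non-special divisor consisting of three finite points on sheet $0$. By Theorem 1.3 and Hurwitz's theorem, three zeros of $Q_{6\nu}$ then converge to the projections of these points. $\square$

## References

[1] A.I. Aptekarev, Strong asymptotics of multiply orthogonal polynomials for Nikishin systems, Sb. Math. 190 (1999).

[2] A.I. Aptekarev, V.A. Kalyagin, E.B. Saff, Higher-order three-term recurrences and asymptotics of multiple orthogonal polynomials, Constr. Approx. 30 (2009).

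[3] A.I. Aptekarev, A.B.J. Kuijlaars, W. Van Assche, Asymptotics of Hermite–Padé rational approximants for two analytic functions with separated pairs of branch points (case of genus 0), Int. Math. Res. Pap. (2008).

[4] A.I. Aptekarev, W. Van Assche, M.L. Yattselev, Hermite–Padé approximants for a pair of Cauchy transforms with overlapping symmetric supports, Comm. Pure Appl. Math. 70 (2017).

[5] A.I. Aptekarev, M.L. Yattselev, Padé approximants for functions with branch points – strong asymptotics of Nuttall–Stahl polynomials, Acta Math. 215 (2015).

[6] L. Baratchart, M. Yattselev, Convergent interpolation to Cauchy integrals over analytic arcs with Jacobi-type weights, Int. Math. Res. Not. (2010).

[7] L. Baratchart, M. Yattselev, Padé approximants to certain elliptic-type functions, J. Anal. Math. 121 (2013).

[8] A. Barhoumi, M.L. Yattselev, Asymptotics of polynomials orthogonal on a cross with a Jacobi-type weight, Complex Anal. Oper. Theory 14 (2020).

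[9] H.M. Farkas, I. Kra, Riemann Surfaces, 2nd ed., Springer, 1992.

[10] A.A. Gonchar, E.A. Rakhmanov, V.N. Sorokin, Hermite–Padé approximants for systems of Markov-type functions, Sb. Math. 188 (1997).

[11] A.V. Komlov, R.V. Palvelev, S.P. Suetin, E.M. Chirka, Hermite–Padé approximants for meromorphic functions on a compact Riemann surface, Russian Math. Surveys 72 (2017).

[12] A.B.J. Kuijlaars, A. López-García, The normal matrix model with a monomial potential, a vector equilibrium problem, and multiple orthogonal polynomials on a star, Nonlinearity 28 (2015).

[13] A. López García, Asymptotics of multiple orthogonal polynomials for a system of two measures supported on a starlike set, J. Approx. Theory 163 (2011).

[14] A. López-García, G. López Lagomasino, Nikishin systems on star-like sets: ratio asymptotics of the associated multiple orthogonal polynomials, J. Approx. Theory 225 (2018); Part II, arXiv:1907.03002.

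[15] A. López-García, E. Miña-Díaz, Nikishin systems on star-like sets: algebraic properties and weak asymptotics of the associated multiple orthogonal polynomials, Sb. Math. 209 (2018).

[16] G. López Lagomasino, W. Van Assche, Riemann–Hilbert analysis for a Nikishin system, Sb. Math. 209 (2018).

[17] K.T.-R. McLaughlin, P.D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap. (2006).

[18] N.I. Muskhelishvili, Singular Integral Equations, Noordhoff, 1953.

[19] J. Nuttall, Asymptotics of diagonal Hermite–Padé polynomials, J. Approx. Theory 42 (1984).

[20] J. Nuttall, S.R. Singh, Orthogonal polynomials and Padé approximants associated with a system of arcs, J. Approx. Theory 21 (1977).

[21] E.A. Rakhmanov, S.P. Suetin, The distribution of the zeros of the Hermite–Padé polynomials for a pair of functions forming a Nikishin system, Sb. Math. 204 (2013).

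[22] S.P. Suetin, Uniform convergence of Padé diagonal approximants for hyperelliptic functions, Sb. Math. 191 (2000).

[23] M.L. Yattselev, Nuttall's theorem with analytic weights on algebraic S-contours, J. Approx. Theory 190 (2015).
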